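\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Fractal stopping regions and singular reflection in the obstacle problem for semilinear PDEs in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the typical structure of the contact set and of the obstacle measure for parabolic operators in divergence form with rough coefficients. After an arbitrarily small random perturbation of any measurable coefficient, every smooth obstacle without critical points has a contact set of zero volume. The obstacle measure and the increasing process of the associated reflected BSDE are then singular. For $\beta$-H\"older coefficients the obstacle measure is comparable to $|\nabla h|$ times the parabolic Hausdorff measure of dimension $d+1+\beta$ on the contact set. For every measurable coefficient and a typical $\alpha$-H\"older obstacle the corresponding dimension is $d+\alpha$. We also compute the dimension of the set of reflection times.
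\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\em Key words or phrases:} Obstacle problem, Divergence form operator, Reflected BSDE, Lewy--Stampacchia inequality, Hausdorff measure, Random medium.}}

\section{Introduction}

Let $a$ be a measurable function on $\R^{1+d}$ with values in the symmetric $d\times d$ matrices, and suppose that
\begin{equation}\label{ell}
\lambda I\le a(t,x)\le\Lambda I
\end{equation}
with $\lambda>0$. Put $L_a=\partial_t+\frac12\dv(a\nabla)$. The obstacle problem asks for a function $u$ and a positive Radon measure $\mu$ such that
\begin{equation}\label{op}
L_au=-f_u-\mu,\qquad u\ge h,\qquad \mu(\{u>h\})=0,
\end{equation}
where $f_u=f(\cdot,\cdot,u,a^{1/2}\nabla u)$. Our subject is the measure $\mu$ and the contact set $\Gamma=\{u=h\}$, which is the stopping region of the related optimal stopping problem.

Klimsiak \cite[Theorems 3.4 and 3.10]{K1} solved the Cauchy problem for (\ref{op}) on $[0,T]\times\R^d$ for continuous $h$ and Lipschitz $f$, under growth and integrability conditions on the data. Irregular obstacles are treated in \cite{K2}. He also represented the solution by a reflected backward stochastic differential equation (RBSDE). Let $(X,P_{s,x})$ be the diffusion associated with $a$ and let $p$ be its transition density. For every starting point the first component of the solution of the RBSDE is $u(t,X_t)$. Its continuous increasing process $K=K^{s,x}$ grows only when $(t,X_t)\in\Gamma$,
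\begin{equation}\label{mart}
u(t,X_t)+\int_s^tf_u(\theta,X_\theta)\,d\theta+K_t\quad\mbox{is a $P_{s,x}$-martingale,}
\end{equation}
and for bounded continuous $\zeta$,
\begin{equation}\label{revuz}
E_{s,x}\int_s^T\zeta(t,X_t)\,dK_t=\int_s^T\!\!\int_{\R^d}\zeta(t,y)p(s,x,t,y)\,d\mu(t,y).
\end{equation}

If $a$ and $h$ are smooth, these objects are well understood. The Lewy--Stampacchia inequality \cite{LS} bounds $\mu$ by $\mathbf 1_\Gamma(L_ah+f_h)^-\,dt\,dx$, and $K$ is absolutely continuous \cite[Proposition 4.2]{EKPPQ}. Under a nondegeneracy condition $\Gamma$ is a smoothly bounded region near its regular boundary points \cite{C}. In the classical elliptic problem singular points are generically rare \cite{FRS}.

If $a$ is rough, $L_ah$ is only a distribution, however smooth $h$ may be. By \cite[Corollary 3.6]{K1}, absolute continuity of $\mu$ is equivalent to that of $K$, but this does not tell us whether either holds. The free boundary results for measurable coefficients in \cite{AK,BH} concern obstacles for which $\dv(a\nabla h)$ is a function, so the obstacle is fitted to the coefficient. For a fixed smooth obstacle there are one-dimensional examples of other behaviour. A single skew point can disconnect the stopping region \cite{AS}, and the free boundary need not homogenize \cite[Appendix]{AK}.

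We show that for typical rough coefficients the classical picture is replaced by a fractal one, with an exact law. The results are local, so (\ref{op}) is posed in an arbitrary open set $U\subset\R^{1+d}$. We always assume the first of the following conditions, and the second when stated.
\begin{enumerate}
\item[(H1)] $f$ is measurable and $|f(t,x,y,v)|\le g(t,x,y)(1+|v|)$ with $g$ locally bounded.
\item[(H2)] $h\in C^{1,2}(U)$ and $\nabla h\ne0$ in $U$.
\end{enumerate}
The word ``typical'' has the following meaning. We take an \emph{arbitrary} coefficient of the class in question and add to it one of the explicit, arbitrarily small random series of Section \ref{ss:random}. The conclusion then holds with probability one, \emph{simultaneously} for all $U,h,f$ and all solutions. This is the point of view of prevalence \cite{HSY}. Some genericity is necessary, because smooth coefficients belong to every class. Dimensions are taken in the parabolic metric, in which $\R^{1+d}$ has dimension $d+2$.

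For a typical measurable coefficient and every obstacle satisfying (H2), the set $\Gamma$ has Lebesgue measure zero. Hence $\mu$ and $dK$ are purely singular, and every contact point is a free boundary point. For a typical continuous coefficient, $\dim\Gamma=d+1$ whenever $\mu\ne0$ (Theorem \ref{th:meas}).

For a typical coefficient which is $\beta$-H\"older in $x$, $0<\beta<1$, we identify $\mu$ up to a constant (Theorem \ref{th:holder}):
\begin{equation}\label{main}
C^{-1}|\nabla h|\,\HH^{d+1+\beta}|_\Gamma\ \le\ \mu\ \le\ C|\nabla h|\,\HH^{d+1+\beta}|_\Gamma .
\end{equation}
Here $C$ is not random and does not depend on the obstacle, on $f$ or on the solution. This two-sided estimate takes the place of the Lewy--Stampacchia inequality. By (\ref{revuz}), it shows that the early exercise premium $E_{s,x}K_T$ is comparable to the integral of $p|\nabla h|$ over the stopping region against a Hausdorff measure of fractional dimension. The result covers time-independent coefficients and elliptic problems.

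One may also fix the operator. For \emph{every} measurable $a$ and a typical $\alpha$-H\"older obstacle, $\mu$ is comparable to $\HH^{d+\alpha}|_\Gamma$ (Theorem \ref{th:obst}). Finally, for every starting point, on the event that reflection takes place the set of contact times has dimension $1/2$, $(1+\beta)/2$ or $\alpha/2$, for typical continuous coefficients, H\"older coefficients or H\"older obstacles respectively (Theorem \ref{th:K}).

The closest earlier results that we know come from the Burgers equation. Sinai \cite{S} for $H=1/2$, and Molchan \cite{M} for all $H$, proved that a parabola plus an integrated fractional Brownian motion of index $H$ touches its convex minorant on a set of dimension $H$. This is a stationary one-dimensional obstacle problem, and the proofs rest on persistence probabilities. The upper bound in (\ref{main}) is deterministic and follows known ideas: growth estimates at contact points \cite{CK} and their use to bound the obstacle measure \cite{KZ,KMN}.

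The main point is the lower bound, and its mechanism is as follows. In a cell where $\mu$ is small, $u$ is close to a solution of a linear equation. Such solutions form a set of polylogarithmic metric entropy. On the other hand, contacts at well separated places impose nearly independent conditions on the random series. So only few contacts can occur in such a cell, and it follows that the contact points at which $\mu$ has small density form a set of lower dimension.

We use the following notation.

For $z=(t,x)$ let $\|z\|=\max(|t|^{1/2},|x|_\infty)$ and $\delta_rz=(r^2t,rx)$. Open balls $B_r(z)$, distances, H\"older seminorms $[\,\cdot\,]_\alpha$, Hausdorff measures $\HH^\gamma$ and the dimension $\dim$ refer to the metric $\|z-z'\|$, and $B_r=B_r(0)$. The Euclidean notions in $\R$ and $\R^d$ are denoted by $\HH^\gamma_e$ and $\dim_e$. The gradient $\nabla$ is spatial. A \emph{cell of level $j$} is a set $Q=\delta_{2^{-j}}(k+[0,1)^{1+d})$ with $k\in\Z^{1+d}$. Its corner is $z_Q=(t_Q,x_Q)=\delta_{2^{-j}}k$.

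Put $q=d+3$ and
\[
\omega(z,r)=\Big(\frac1{|B_r|}\int_{B_r(z)}|a(t,y)-\bar a(t)|^q\,dt\,dy\Big)^{1/q},
\]
where $\bar a(t)$ is the mean of $a(t,\cdot)$ over the section of $B_r(z)$. Let $\mathcal R$ be the set of $z$ such that $\omega(z,r)\to0$ as $r\to0$. Its complement is Lebesgue null, and is empty if $a$ is continuous. Under (H2), for $z=(t,x)$ we write $\ell_z(y)=h(z)+\nabla h(z)\cdot(y-x)$. The letters $c,C$ denote positive constants whose values may change.

\section{Preliminary results}

\subsection{Linear equations}

Let $L=L_a+b\cdot\nabla$ with $|b|\le1$. Solutions are understood in the weak sense, and $v$ is a subsolution if $Lv\ge0$. A box is the product of an interval and a cube. Since the equation is backward, its parabolic boundary consists of the lateral and terminal faces. We need the following classical facts (see \cite[Chapter III]{LSU} and \cite{A}). The constants depend only on $d,\lambda,\Lambda$ and the boxes involved.
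\begin{enumerate}
\item[(F1)] If $F\in L^\infty$ and $G\in L^q$, the equation $Lv=F+\dv G$ in a box, with continuous data on the parabolic boundary, has a unique continuous solution. The comparison principle holds, and $|v|\le C(\|F\|_\infty+\|G\|_q)$ for zero data.
\item[(F2)] On a smaller box, a H\"older norm of any solution $v$ and the norm $\|\nabla v\|_2$ are at most $C(\|v\|_2+\|F\|_\infty+\|G\|_q)$. For nonnegative subsolutions the same quantity bounds $\sup v$ and $\|\nabla v\|_2$ there.
\item[(F3)] (Harnack's inequality.) If $v\ge0$ and $Lv=0$ in a box, then $v(t',x')\le Cv(t,x)$, provided that $t'-t$ and the distances of both points from the parabolic boundary are at least a fixed positive number.
\item[(F4)] If $v$ is continuous, vanishes on the parabolic boundary and $Lv=F+\dv G-\nu$, where $F,G\in L^2$ and $\nu$ is a finite positive measure, then $\|v\|_2^2\le C(\|F\|_2^2+\|G\|_2^2+\int|v|\,d\nu)$.
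\end{enumerate}
The last one is the energy inequality, obtained by testing with mollifications of $(\pm v-c)^+$ and letting $c\downarrow0$. We also use two standard remarks. If a continuous $v$ with $\nabla v\in L^2_{loc}$ solves $Lv=0$ in $\{v>c\}$, then $(v-c)^+$ is a subsolution. By \emph{interpolation} we mean that a function on a box with bounded H\"older seminorm and with $L^2$ norm at most $\tau\le1$ is bounded by $C\tau^\gamma$ for some $\gamma>0$.

The iteration over nested sets in the next proof is borrowed from low-rank approximation of elliptic equations \cite{BL,BeH}.

\begin{lemma}\label{lm:entropy}
Let $O'$ be a compact subset of a bounded open set $O$ and let $0<\eta\le1/2$. The solutions of $L_av=0$ in $O$ with $|v|\le1$ can be divided into at most $\exp(C\log^{d+3}(1/\eta))$ classes, so that two members of a class differ by at most $\eta$ on $O'$. Here $C=C(d,\lambda,\Lambda,O,O')$.
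\end{lemma}

\begin{proof}
Let $k$ be the least integer with $2^{1-k}\le\eta$, let $\rho=\dist(O',O^c)$, and put
\[
O_i=\{z:\dist(z,O')<\rho(1-i/(k+1))\},\qquad 0\le i\le k .
\]
By (F2) and scaling, a solution bounded by $1$ in $O_i$ oscillates by at most $1/8$ on balls of radius $c/k$ centred in $O_{i+1}$. Cover $O_{i+1}$ by $Ck^{d+2}$ such balls and record the values at their centres with accuracy $1/4$. This divides these solutions into $\exp(Ck^{d+2})$ classes whose members differ by at most $1/2$ on $O_{i+1}$.

Suppose that the members of a class differ by at most $2^{1-i}$ on $O_i$. Fix a member $v_0$ and apply the above division to the solutions $2^{i-1}(v-v_0)$. The members of each subclass differ by at most $2^{-i}$ on $O_{i+1}$. After $k$ steps there are at most $\exp(Ck^{d+3})$ classes.
\end{proof}

Let $\bar a=\bar a(t)$ satisfy (\ref{ell}). Put $\Sigma=\int_t^\theta\bar a$ and let $\bar p(t,x,\theta,\cdot)$ be the Gaussian density with mean $x$ and covariance $\Sigma$. For a bounded, compactly supported vector field $G$, the continuous function
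\begin{equation}\label{P}
\PP G(t,x)=\int_t^\infty\!\!\int_{\R^d}G(\theta,y)\cdot\Sigma^{-1}(y-x)\,\bar p(t,x,\theta,y)\,dy\,d\theta
\end{equation}
is the finite energy solution of $L_{\bar a}v=-\dv G$ which vanishes for large $t$. If $G=0$ outside $B_3$, then $|\PP G|\le C\|G\|_\infty$ on $B_3$.

Put $k_0=\Lambda(1+3\sqrt d/\lambda)$. We say that $k\in\Z^d$ is \emph{adapted} to a unit vector $e$ if $|k-k_0e|_\infty\le1$. In that case $k\neq0$, and
\begin{equation}\label{sign}
\pm e\cdot\Sigma^{-1}(y-x)\ge\frac1{\theta-t}\qquad\mbox{for }x\in[0,1]^d,\quad y\in\pm k+[-1,2]^d,
\end{equation}
because $|y-x\mp k_0e|\le3\sqrt d$. Fix functions $\chi\in C_0^\infty((-1,2)^d)$ and $\psi\in C_0^\infty((-1,2)^{1+d})$ with values in $[0,1]$, equal to $1$ on $[0,1]^d$ and on $[0,1]^{1+d}$ respectively.

\begin{lemma}\label{lm:dipole}
There are $A\ge k_0+6$ and $\sigma,c,C>0$, depending only on $d,\lambda,\Lambda,\psi$, with the following property. Let $k$ be adapted to $e$, let $\psi^*=\psi(\cdot-(3,k))$, and suppose that $\omega(0,A)\le\sigma$ and $\|G-e\|_{L^2(B_A)}\le\sigma$. Let $\Psi$ be the finite energy solution of $L_a\Psi=-\dv(\psi^*G)$ in $\R^{1+d}$ which vanishes for $t\ge5$. Then
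\[
\Psi\ge c\ \mbox{ on }[0,1]^{1+d},\qquad|\Psi(z)|\le C\|z\|^{-d/2}\ \mbox{ for }\|z\|\ge2A .
\]
\end{lemma}

\begin{proof}
We take $\sigma\le1$. The energy inequality in the whole space gives $\sup_t\|\Psi(t)\|_2\le C$. Since $\psi^*$ is supported in $B_A$, the second assertion follows from (F2), rescaled to $B_{\|z\|/2}(z)$.

Let $\bar a$ be the mean in the definition of $\omega(0,A)$ and put $\bar\Psi=\PP(\psi^*e)$. By (\ref{sign}), $\bar\Psi\ge2c$ on $[0,1]^{1+d}$. Moving all derivatives in (\ref{P}) onto $\psi^*$ gives $|\nabla\bar\Psi(t,x)|\le C\exp(-|x|)$ for $t\ge-1$. These constants do not depend on $A$. We have
\[
L_a(\Psi-\bar\Psi)=-\dv\big(\psi^*(G-e)+\tfrac12(a-\bar a)\nabla\bar\Psi\big),
\]
so the norm of $\Psi-\bar\Psi$ in $L^2((-1,5)\times\R^d)$ is at most $C(A)\sigma+C\exp(-A/2)$. Both functions solve homogeneous equations for $t<2$, so their H\"older norms on $[0,1]^{1+d}$ are bounded. Choose $A$ large and then $\sigma$ small. Interpolation gives $|\Psi-\bar\Psi|\le c$ on $[0,1]^{1+d}$.
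\end{proof}

\subsection{Obstacle problem}

{\em Definition.} Let $U$ be open and $h\in C(U)$. A pair $(u,\mu)$ is a \emph{solution in $U$} if $u\in C(U)$, $\nabla u\in L^2_{loc}(U)$, $\mu$ is a positive Radon measure on $U$, and (\ref{op}) holds, with the equation taken in the sense of distributions. We put $\Gamma=\{z\in U:u(z)=h(z)\}$.
\medskip

The solutions of the Cauchy problem constructed in \cite{K1} are solutions in every open subset of $(0,T)\times\R^d$. Define the upper density
\[
\Theta^\gamma(z)=\limsup_{r\to0}r^{-\gamma}\mu(B_r(z)).
\]
By \cite[2.10.19]{F}, for every Borel set $S\subset U$ and every $\tau>0$,
\begin{equation}\label{dens}
\begin{aligned}
\Theta^\gamma\ge\tau\mbox{ on }S&\quad\Longrightarrow\quad\mu(S)\ge c\tau\HH^\gamma(S),\\
\Theta^\gamma\le\tau\mbox{ on }S&\quad\Longrightarrow\quad\mu(S)\le C\tau\HH^\gamma(S).
\end{aligned}
\end{equation}

By (H1) we can write $f_u=F+b\cdot\nabla u$, where $F=f_u/(1+|\nabla u|)$ and $|b|\le|F|$ are locally bounded. Let $\ell$ be an affine function of $x$ and let $r,\varrho>0$. The \emph{rescaling with parameters} $(z,r,\ell,\varrho)$ is given by
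\[
W=\frac{(u-\ell)(z+\delta_r\cdot)}\varrho,\qquad H=\frac{(h-\ell)(z+\delta_r\cdot)}\varrho,\qquad\nu(S)=\frac{\mu(z+\delta_rS)}{\varrho r^d}.
\]
Then $W\ge H$, $\nu(\{W>H\})=0$ and
\begin{equation}\label{resc}
L_{a_r}W+b_r\cdot\nabla W=-F_r-\dv G-\nu,\qquad G=\frac r{2\varrho}(a_r-\bar a)\nabla\ell .
\end{equation}
Here $a_r$, $b_r$, $F_r$ are the values of $a$, $rb$, $r^2\varrho^{-1}(F+b\cdot\nabla\ell)$ at $z+\delta_r\cdot$, and $\bar a$ is any bounded matrix function of $t$ alone.

\begin{lemma}\label{lm:growth}
Let $z\in\Gamma$ and $0<\alpha<2$, and let $\ell$ be an affine function of $x$. Then, with $C=C(d,\lambda,\Lambda)$,
\[
\limsup_{r\to0}r^{-\alpha}\sup_{B_r(z)}|u-\ell|+\Theta^{d+\alpha}(z)\le C\limsup_{r\to0}r^{-\alpha}\Big(\sup_{B_r(z)}|h-\ell|+r|\nabla\ell|\,\omega(z,r)\Big).
\]
\end{lemma}

\begin{proof}
Put $S(r)=\sup_{B_r(z)}|u-\ell|$. Let $\mathcal E(r)$ be the expression in parentheses plus $r^2\sup_{B_r(z)}|F+b\cdot\nabla\ell|$. The added term is $o(r^\alpha)$. Let $R\ge4$ be an even integer to be chosen below. For small $r$, rescale with parameters $(z,r,\ell,1)$, and write $L=L_{a_r}+b_r\cdot\nabla$ and $\mathcal E=\mathcal E(Rr)$.

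Let $v_0$ solve $Lv_0=-F_r-\dv G$ in $B_R$ with zero data. By (F1), the number $\tau=\sup_{B_R}|H-v_0|$ and $\sup|v_0|$ are at most $C_R\mathcal E$. The function $\tilde W=W-v_0+\tau$ is nonnegative and satisfies $L\tilde W=-\nu$. It is at most $2\tau$ on the contact set, which contains $0$. Let $v$ solve $Lv=0$ in $B_R$ with the boundary values of $\tilde W$. Since $(\tilde W-v-2\tau)^+$ is a subsolution, comparison gives
\[
0\le v\le\tilde W\le v+2\tau .
\]
Thus $v(0)\le2\tau$. By (F3), $v\le\tau'$ on $\{2\}\times[-R/2,R/2]^d$ for some $\tau'\le C_R\mathcal E$.

Let $v_1$ solve $Lv_1=0$ in $(-2,2)\times(-R/2,R/2)^d$ with data $(v-\tau')^+$, so that $v\le\tau'+v_1$. Extended by zero to $t\ge2$, it is still a solution. Let $s_k$ be its supremum over $\{t>-1,\ |x|_\infty<k\}$. For $k<R/2$, apply (F3) to $s_{k+1}-v_1$, which equals $s_{k+1}$ at time $3$. This gives $s_k\le(1-c)s_{k+1}$ with $c$ independent of $R$. Fix $R$ such that $(1-c)^{R/2-1}\le1/(2R^2)$. Since $\sup v\le S(Rr)+C\mathcal E$, we obtain
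\[
S(r)\le\frac1{2R^2}S(Rr)+C\mathcal E(Rr).
\]
If $r^{-\alpha}\mathcal E(r)$ is bounded near $0$, iteration shows that $r^{-\alpha}S(r)$ is bounded too. Passing to the upper limit then gives the required estimate of $S$.

Finally, (F2) applied to $S(2r)-W$ bounds $\|\nabla W\|_{L^2(B_{3/2})}$ by $C(S(2r)+\mathcal E(2r))$. Testing (\ref{resc}) with a cut-off function gives the same bound for $\nu(B_1)=r^{-d}\mu(B_r(z))$.
\end{proof}

\begin{lemma}\label{lm:approx}
Suppose that a rescaling is defined near $\bar B_6$ and that $\tilde a$ satisfies (\ref{ell}). Assume that on $B_6$, for some $\alpha\in(0,1]$,
\[
\|W\|_\infty+\|G\|_\infty+[H]_\alpha\le C',\qquad\nu(B_6)+\|b_r\|_\infty+\|F_r\|_\infty+\|a_r-\tilde a\|_\infty\le\tau\le1 .
\]
Then there is a solution $V$ of $L_{\tilde a}V=-\dv G$ in $B_3$ such that $|W-V|\le C\tau^\gamma$ in $B_3$. The constants $C$ and $\gamma\in(0,1)$ depend only on $d,\lambda,\Lambda,\alpha,C'$.
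\end{lemma}

\begin{proof}
Let $v$ solve (\ref{resc}) without the term $\nu$ in $B_6$, with the boundary values of $W$. Then $0\le W-v\le C$, and $\|W-v\|_2^2\le C\tau$ by (F4). The function $(H-v)^+$ is at most $W-v$ and has bounded H\"older seminorm in $B_5$. By interpolation, $H-v\le\tau_1:=C\tau^\gamma$ in $B_5$. Hence $(W-v-\tau_1)^+$ is a subsolution in $B_5$, and (F2) gives $W-v\le\tau_1+C\tau^{1/2}$ in $B_4$.

Let $V$ solve $L_{\tilde a}V=-\dv G$ in $B_4$ with the boundary values of $v$. Then
\[
L_{\tilde a}(v-V)=-F_r-b_r\cdot\nabla v+\tfrac12\dv((\tilde a-a_r)\nabla v).
\]
Since $\|\nabla v\|_{L^2(B_4)}\le C$, (F4) gives $\|v-V\|_2\le C\tau$. Interpolation in $B_3$ finishes the proof.
\end{proof}

\subsection{Random perturbations}\label{ss:random}

Fix any $\varepsilon\in(0,1]$. Let $\xi_{j,k}$ be independent random variables, uniformly distributed on $[0,1]$ under a probability $\mathbb P$. For $\alpha,\beta\in(0,1)$ put
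\begin{align*}
\Xi_\alpha(z)&=\varepsilon\sum_{j\ge0}2^{-\alpha j}\sum_{k\in\Z^{1+d}}\xi_{j,k}\,\psi(\delta_{2^j}z-k),\\
\Xi^\circ_\beta(x)&=\varepsilon\sum_{j\ge0}2^{-\beta j}\sum_{k\in\Z^d}\xi_{j,k}\,\chi(2^jx-k).
\end{align*}
Define $\Xi_0$ like $\Xi_\alpha$, with $(1+j)^{-2}$ in place of $2^{-\alpha j}$. In $\Xi_\alpha$ and $\Xi_0$ one variable is attached to each cell. All three functions are continuous and take values in $[0,C\varepsilon]$. The inner sums are bounded and have Lipschitz constants at most $C2^j$. Hence $[\Xi_\alpha]_\alpha\le C\varepsilon$ and $[\Xi^\circ_\beta]_\beta\le C\varepsilon$ for every realization. When a coefficient $a^0$ is perturbed, we enlarge $\Lambda$ so that (\ref{ell}) holds for $a^0+\tau I$, $0\le\tau\le C\varepsilon$. From now on constants may depend on $\varepsilon$.

With an integer $m$ we associate the numbers
\begin{equation}\label{par}
M=2^m,\qquad\eta=M^{-d-7},\qquad N=m^{d+3},\qquad D=N^4 .
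\end{equation}
For every fixed $C$ and all large $m$,
\begin{equation}\label{union}
\exp(Cm^{d+3})\,M^{(d+2)N}\,(CM^2\eta)^N\le M^{-N}.
\end{equation}
In the next lemma, cells of level $mn$ are said to be of \emph{generation} $n$. Each of them has $M^{d+2}$ children in generation $n+1$. Let $\mathcal F_n$ be the $\sigma$-field generated by the $\xi_{j,k}$ with $j\le mn$.

\begin{lemma}\label{lm:tree}
Let $\vartheta,\kappa>0$, let $J\ge1$ be an integer and let $N\ge(d+4)J/\vartheta$. Suppose that every cell $Q$ of each generation $n$ is declared good or bad, in such a way that $\{Q\mbox{ is bad}\}\in\mathcal F_{n+J}$ and $\mathbb P(Q\mbox{ is bad}\,|\,\mathcal F_n)\le M^{-N}$. Then the following holds almost surely. If $S$ is bounded and, for all large $n$, every good cell of generation $n$ has at most $M^\kappa$ children meeting $S$, then $\dim S\le\kappa+(d+2)\vartheta$.
\end{lemma}

\begin{proof}
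If a given cell of generation $n$ has at least $\vartheta n$ bad ancestors, then at least $\vartheta n/J$ of them have generations congruent modulo $J$. By successive conditioning, this has probability at most $2^nM^{-N\vartheta n/J}\le M^{-(d+3)n}$. A bounded set meets $O(M^{(d+2)n})$ cells of generation $n$. By the Borel--Cantelli lemma, almost surely, for every bounded set and all large $n$ each of these cells has fewer than $\vartheta n$ bad ancestors.

Take $n_0$ large and give unit mass to each cell of generation $n_0$ meeting $S$. Let each cell divide its mass equally among those of its children which meet $S$. For large $n$, every cell of generation $n$ meeting $S$ receives at least $M^{-\kappa n-(d+2)\vartheta n}$. So there are $O(M^{(\kappa+(d+2)\vartheta)n})$ such cells, and each has diameter $M^{-n}$.
\end{proof}

\section{Structure of the contact set, the obstacle measure and the reflecting process}

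We start with a fixed operator and a perturbed obstacle, where the argument is simplest.

\begin{theorem}\label{th:obst}
Let $a$ be any measurable coefficient satisfying (\ref{ell}). Let $0<\alpha<1$, $[h^0]_\alpha<\infty$ and $h=h^0+\Xi_\alpha$. There is a non-random $C$ such that, almost surely, for all $U$, all $f$ satisfying (H1) and all solutions in $U$,
\[
C^{-1}\HH^{d+\alpha}|_\Gamma\le\mu\le C\,\HH^{d+\alpha}|_\Gamma .
\]
\end{theorem}

\begin{proof}
{\em Step 1. Reduction.} Apply Lemma \ref{lm:growth} with $\ell=h(z)$. There is a non-random $C_0$ such that at each $z\in\Gamma$ we have $\Theta^{d+\alpha}(z)\le C_0$ and
\begin{equation}\label{g1}
\sup_{B_r(z)}|u-h(z)|\le C_0r^\alpha
\end{equation}
for small $r$. By (\ref{dens}) this gives the upper bound. For the lower bound it suffices to find a non-random $c_0>0$ such that, almost surely, for every solution the set $\Gamma_0=\{z\in\Gamma:\Theta^{d+\alpha}(z)<c_0\}$ has dimension less than $d+\alpha$.

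We use Lemma \ref{lm:tree} with $\vartheta=\kappa=1/(d+3)$ and a fixed $J\ge(d+7)/\alpha$. The constants $C_1,C_2$ below are determined in Step 3 and depend neither on $m$ nor on $c_0$. We choose $m$ large first and $c_0$ small afterwards.
\medskip

{\em Step 2. Bad cells.} Let $Q$ be of generation $n$ and put $r=M^{-n}$. We use the coordinates given by $z\mapsto z_Q+\delta_rz$, in which $Q=[0,1)^{1+d}$. Let $h_n$ be $h^0$ plus the terms of $\Xi_\alpha$ with $j\le mn$, and put $H_Q=r^{-\alpha}(h_{n+J}-h_n(z_Q))$. By Lemma \ref{lm:entropy} there is a set $\mathcal V$ of at most $\exp(Cm^{d+3})$ solutions of $L_{a_r}V=0$ in $B_3$ such that every solution bounded by $C_1$ is within $\eta$ of one of them on $\bar B_1$.

Call $Q$ bad if there are $V\in\mathcal V$ and children $R_1,\dots,R_N$, at mutual distances at least $D/M$, such that $\Phi=V-H_Q$ satisfies
\begin{equation}\label{touch}
\big|\min_{\bar R_i}\Phi\big|\le C_2\eta,\qquad i=1,\dots,N .
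\end{equation}
This event belongs to $\mathcal F_{n+J}$. Fix $V$ and the children, and condition on all variables except the variables $\xi_i$ attached to the $R_i$. The $i$-th minimum is then a constant minus $\varepsilon M^{-\alpha}\xi_i$. So (\ref{touch}) has conditional probability at most $(CM^2\eta)^N$. There are at most $M^{(d+2)N}$ choices of children, and (\ref{union}) gives $\mathbb P(Q\mbox{ is bad}\,|\,\mathcal F_n)\le M^{-N}$. The definition of a bad cell involves neither $U$ nor $f$ nor a solution of (\ref{op}).
\medskip

{\em Step 3. Good cells have few contacts.} The set $\Gamma_0$ is a countable union of sets $S$, relatively compact in $U$, on each of which (\ref{g1}) and the inequality $\mu(B_r(z))\le c_0r^{d+\alpha}$ hold for all $r$ below a common threshold. Let $n$ be large and let $Q$ contain a point $z\in S$. Rescale with parameters $(z_Q,r,h_n(z_Q),r^\alpha)$. We have $B_{6r}(z_Q)\subset B_{7r}(z)$ and $|h(z)-h_n(z_Q)|\le Cr^\alpha$. Hence $\|W\|_\infty+[H]_\alpha\le C$ on $B_6$ and $\nu(B_6)\le7^{d+\alpha}c_0$. Moreover $G=0$, and $b_r,F_r\to0$ uniformly in $Q$.

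Fix $c_0$, depending on $m$, so small that for large $n$ Lemma \ref{lm:approx} with $\tilde a=a_r$ gives a solution within $\eta$ of $W$ on $B_3$. This solution is bounded by a constant $C_1$. Also $|H-H_Q|\le CM^{-\alpha J}\le C\eta$. Consequently there are a constant $C_2$ and $V\in\mathcal V$ such that $\Phi=V-H_Q$ satisfies
\begin{equation}\label{model}
|(W-H)-\Phi|\le C_2\eta\quad\mbox{on }\bar B_1 .
\end{equation}
The minimum of $W-H$ over the closure of a child meeting $\Gamma$ is zero. So if $Q$ is good, a maximal $D/M$-separated family of such children has fewer than $N$ members. Thus at most $CND^{d+2}\le M^\kappa$ children meet $S$. Lemma \ref{lm:tree} gives $\dim S\le1<d+\alpha$, and the same bound holds for $\Gamma_0$.
\end{proof}

We now keep the obstacle smooth and perturb the operator. The perturbation does not depend on time, so $a$ is time-independent whenever $a^0$ is.

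\begin{theorem}\label{th:holder}
Let $0<\beta<1$. Let $a^0$ be measurable, satisfy (\ref{ell}) and be $\beta$-H\"older in $x$ uniformly in $t$. Put $a=a^0+\Xi^\circ_\beta I$. There is a non-random $C$ such that, almost surely, for all $U,f,h$ satisfying (H1), (H2) and all solutions in $U$,
\[
C^{-1}|\nabla h|\,\HH^{d+1+\beta}|_\Gamma\le\mu\le C|\nabla h|\,\HH^{d+1+\beta}|_\Gamma .
\]
In particular $\HH^{d+1+\beta}|_\Gamma$ is locally finite, and $\dim\Gamma=d+1+\beta$ if $\mu\ne0$.
\end{theorem}

\begin{proof}
{\em Step 1. Reduction.} Put $\alpha=1+\beta$. We have $\omega(z,r)\le Cr^\beta$ and $h-\ell_z=O(r^2)$ on $B_r(z)$. By Lemma \ref{lm:growth} there is a non-random $C_0$ such that at each $z\in\Gamma$ we have $\Theta^{d+\alpha}(z)\le C_0|\nabla h(z)|$ and
\begin{equation}\label{g2}
\sup_{B_r(z)}|u-\ell_z|\le C_0|\nabla h(z)|r^\alpha
\end{equation}
for small $r$. Apply (\ref{dens}) on the sets where $2^i\le|\nabla h|<2^{i+1}$. This gives the upper bound, and reduces the lower bound to showing that
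\[
\Gamma_0=\{z\in\Gamma:\Theta^{d+\alpha}(z)<c_0|\nabla h(z)|\}
\]
has dimension less than $d+\alpha$. We use Lemma \ref{lm:tree} with $\vartheta=\beta/(2d+6)$, $\kappa=2+\vartheta$ and a fixed $J\ge(d+7)/\beta$. The constants $C_1,C_2,m,c_0$ are chosen in the same order as before.
\medskip

{\em Step 2. Bad cells.} Let $Q$ be of generation $n$, put $r=M^{-n}$, and use the same coordinates as in the previous proof. Let $a^{(n)}$ be $a^0$ plus the terms of the perturbation with $j\le mn$. Let $\tau_Q$ be the sum of the terms of $\Xi^\circ_\beta(x_Q)$ with $j\le mn$, rounded down to a multiple of $r$. It is $\mathcal F_n$-measurable and takes finitely many values. Put
\[
\bar a(t)=a^0(t_Q+r^2t,x_Q)+\tau_QI,\qquad G_Q=\tfrac12r^{-\beta}(a^{(n+J)}_r-\bar a)\mathbf 1_{B_3}.
\]
Then $|a_r-\bar a|\le Cr^\beta$ on $B_6$. For each value of $\tau_Q$ choose a set $\mathcal V$ as before, now for the operator $L_{\bar a}$. Choose also an $\eta$-net of the unit sphere with at most $(C/\eta)^d$ points.

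Call $Q$ bad if (\ref{touch}) holds for a function
\[
\Phi=V+\PP(G_Qe),
\]
with $V\in\mathcal V$ and $e$ in the net, and for children $R_1,\dots,R_N$ whose \emph{spatial projections} are at mutual distances at least $D/M$. This event belongs to $\mathcal F_{n+J}$.

Fix $V$, $e$, the children, and a vector $k$ adapted to $e$. Let $M^{-1}(k_i+[0,1)^d)$ be the projection of $R_i$. Let $\xi_i^\pm$ be the variables of level $m(n+1)$ which multiply $\chi(Mx-k_i\mp k)$. For large $m$ these $2N$ variables are distinct. Condition on all other variables. Replacing $\xi_i^\pm$ by $\xi_i^\pm\pm\theta_i$ changes $\Phi$ by
\[
\frac\varepsilon2M^{-1-\beta}\sum_i\theta_i\Psi_i .
\]
In the coordinates magnified by $\delta_M$, the function $\Psi_i$ is the potential (\ref{P}) of the field
\[
\big(\chi(x-k_i-k)-\chi(x-k_i+k)\big)\mathbf 1_{\{|t|<9M^2\}}\,e .
\]
By (\ref{sign}), at points of $\bar R_i$ both terms contribute a nonnegative integrand. Keeping only time increments between $1$ and $2$ we get $\Psi_i\ge c$ on $\bar R_i$. The two terms are translates of each other with opposite signs. The mean value theorem, applied to the kernel, therefore gives
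\[
|\Psi_j|\le C\int_0^\infty\tau^{-1-d/2}\exp(-cD^2/\tau)\,d\tau\le CD^{-d}\quad\mbox{on }\bar R_i,\quad j\ne i .
\]
Choose $i$ with $|\theta_i|=|\theta|_\infty$. Since $ND^{-d}\to0$ as $m\to\infty$, the change of $\Phi$ on $\bar R_i$ has constant sign and modulus at least $cM^{-2}|\theta|_\infty$. So if (\ref{touch}) holds both before and after the replacement, then $|\theta|_\infty\le CM^2\eta$.

Thus, for given sums $\xi_i^++\xi_i^-\in[0,2]$, the vectors $(\xi_i^+)$ compatible with (\ref{touch}) lie in a cube of side $CM^2\eta$. By Fubini's theorem (\ref{touch}) has conditional probability at most $(2CM^2\eta)^N$. Now (\ref{union}) gives $\mathbb P(Q\mbox{ is bad}\,|\,\mathcal F_n)\le M^{-N}$.
\medskip

{\em Step 3. Good cells have few contacts.} Write $\Gamma_0$ as a countable union of sets $S$, relatively compact in $U$, on each of which (\ref{g2}) and the inequality $\mu(B_r(z))\le c_0|\nabla h(z)|r^{d+\alpha}$ hold below a common threshold. Let $n$ be large and $z\in S\cap Q$. Rescale with parameters $(z_Q,r,\ell_z,|\nabla h(z)|r^\alpha)$. Then
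\[
G=\tfrac12r^{-\beta}(a_r-\bar a)\frac{\nabla h(z)}{|\nabla h(z)|},\qquad\|W\|_\infty+\|G\|_\infty\le C,\qquad\nu(B_6)\le7^{d+\alpha}c_0 .
\]
The quantities $H$, $[H]_1$, $b_r$, $F_r$ and $a_r-\bar a$ tend to zero on $B_6$, uniformly in $Q$.

For small $c_0$ and large $n$, Lemma \ref{lm:approx} with $\tilde a=\bar a$ gives a function $V'$ within $\eta$ of $W$. The difference $V'-\PP(G\mathbf 1_{B_3})$ solves $L_{\bar a}v=0$ in $B_3$ and is bounded by a constant $C_1$. If $e$ is the point of the net nearest to the direction of $\nabla h(z)$, then $|G\mathbf 1_{B_3}-G_Qe|\le C(M^{-\beta J}+\eta)\le C\eta$. So (\ref{model}) holds for one of the functions $\Phi$ of Step 2.

If $Q$ is good, the children meeting $\Gamma$ therefore have at most $CND^d$ distinct spatial projections. Their number is at most $CND^dM^2\le M^\kappa$. Lemma \ref{lm:tree} gives $\dim S\le2+\beta/2<d+1+\beta$.
\end{proof}

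\begin{corollary}
In Theorem \ref{th:holder} let $a^0=a^0(x)$. Almost surely the following holds for every open $O\subset\R^d$, every $h\in C^2(O)$ without critical points and every time-independent $f$ satisfying (H1). If $u\in C(O)\cap H^1_{loc}(O)$ and a measure $\mu\ge0$ satisfy $\frac12\dv(a\nabla u)=-f_u-\mu$, $u\ge h$ and $\mu(\{u>h\})=0$, then
\[
C^{-1}|\nabla h|\,\HH_e^{d-1+\beta}|_{\{u=h\}}\le\mu\le C|\nabla h|\,\HH_e^{d-1+\beta}|_{\{u=h\}} .
\]
\end{corollary}

\begin{proof}
Apply the theorem to the stationary solution $(u,dt\otimes\mu)$. For $S\subset\R^d$ the quantities $\HH^{\gamma+2}((0,1)\times S)$ and $\HH_e^\gamma(S)$ are comparable. For one inequality, stack $O(r^{-2})$ parabolic balls over each ball of radius $r$ in a covering of $S$. For the other, take the sections of a covering of $(0,1)\times S$ and integrate in $t$.
\end{proof}

For a merely measurable coefficient the error made by freezing it can be much larger than the perturbation. We therefore compare solutions for two realizations directly.

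\begin{theorem}\label{th:meas}
Let $a^0$ be any measurable coefficient satisfying (\ref{ell}) and put $a=a^0+\Xi_0I$. Almost surely, for all $U,f,h$ satisfying (H1), (H2) and all solutions in $U$,
\[
\dim(\Gamma\cap\mathcal R)\le d+1,\qquad\mu\le C|\nabla h|\,\HH^{d+1}|_\Gamma .
\]
In particular $\Gamma$ has Lebesgue measure zero and $\mu$ is singular. If $a^0$ is continuous and $\mu\ne0$, then $\dim\Gamma=d+1$.
\end{theorem}

\begin{proof}
Lemma \ref{lm:growth} with $\alpha=1$ and $\ell=h(z)$ gives $\Theta^{d+1}\le C|\nabla h|$ on $\Gamma$, and the bound on $\mu$ follows from (\ref{dens}). It remains to estimate the dimension.
\medskip

{\em Step 1. Bad cells.} In this proof generation $n$ consists of the cells of level $n^2$. For such a cell $Q$ we use (\ref{par}) with $m=2n+1$, and put $r=2^{-n^2}$. We work in the coordinates given by $z\mapsto z_Q+\delta_{r/M}z$, in which the children of $Q$ are unit cells, and keep the symbols $a,\omega$ for the transformed objects. The terms of $\Xi_0$ attached to the children have the weight $w=\varepsilon(1+(n+1)^2)^{-2}$. Throughout, $n$ is large; in particular $w\ge M^{-2}$ and $M\ge D\ge2A$.

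Let $A,\sigma$ be as in Lemma \ref{lm:dipole}, and let $C_1$ be the constant, depending only on $d$, found in Step 3. Call $Q$ bad if there are a unit vector $e$, a solution $v$ of $L_av=0$ in $B_{3M}$ with $|v|\le C_1M$, and $N$ children at mutual distances at least $D$, such that each of these children $R$ satisfies
\begin{equation}\label{bad}
\big|\min_{\bar R}(v-e\cdot x)\big|\le\eta,\qquad\omega(z_R,A)\le\sigma,\qquad\|\nabla v-e\|_{L^2(B_A(z_R))}\le\sigma .
\end{equation}

{\em Step 2. Bad cells are rare.} Cover the unit sphere by $\exp(Cm)$ closed sets of diameter at most $\eta/M$. Fix one of them, a vector $k$ adapted to all its points, and children $R_1,\dots,R_N$. The event that $Q$ is bad with these choices is closed in the product topology of the variables $\xi$. Indeed, convergence of $\xi$ implies locally uniform convergence of $a$. By (F2), a subsequence of the corresponding solutions converges locally uniformly, with weakly convergent gradients, and (\ref{bad}) passes to the limit.

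Let $\xi_i$ be the variable attached to the cell $R_i+(3,k)$ and let $\psi_i^*$ be the function it multiplies. Fix all other variables. Then $a$ is fixed in $O=B_{3M}\setminus\bar B_{3M/2}$. By Lemma \ref{lm:entropy} and scaling, the solutions in $O$ bounded by $C_1M$ fall into at most $\exp(Cm^{d+3})$ classes whose members differ by at most $\eta$ on $\partial B_{2M}$.

Consider two vectors $(\xi_i)$ and $(\xi_i')$ in our event. Denote the corresponding objects by $a,v,e$ and $a',v',e'$, and suppose that $v$ and $v'$ are in the same class. Put $\theta_i=\xi_i'-\xi_i$. Then
\[
L_a(v'-v)=-\frac w2\sum_i\theta_i\dv(\psi_i^*\nabla v').
\]
Let $\Psi_i$ be the function of Lemma \ref{lm:dipole}, translated to $z_{R_i}$, for the coefficient $a$, the vector $e'$ and the field $\nabla v'$. The lemma applies by (\ref{bad}). The function
\[
v^*=v'-v-\frac w2\sum_i\theta_i\Psi_i
\]
solves $L_av^*=0$ in $B_{3M}$. On $\partial B_{2M}$ we have $|v^*|\le\eta+CwNM^{-d/2}|\theta|_\infty$, and by the maximum principle the same holds in $B_{2M}$. Choose $i$ with $|\theta_i|=|\theta|_\infty$. On $\bar R_i$ we obtain
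\[
\operatorname{sgn}(\theta_i)(v'-v)\ge\frac w2|\theta|_\infty\big(c-CND^{-d/2}-CNM^{-d/2}\big)-\eta\ge\frac{cw}4|\theta|_\infty-\eta .
\]
Since $|(e-e')\cdot x|\le C\eta$ on $\bar R_i$, the first condition in (\ref{bad}) forces $|\theta|_\infty\le C\eta/w\le CM^2\eta$.

So each class accounts for a set of vectors $(\xi_i)$ contained in a cube of side $CM^2\eta$. Fubini's theorem and (\ref{union}) give $\mathbb P(Q\mbox{ is bad})\le M^{-N}$. A bounded set meets $O(2^{(d+2)n^2})$ cells of generation $n$, and $M^N=2^{(2n+1)^{d+4}}$. By the Borel--Cantelli lemma, almost surely every bounded set meets only finitely many bad cells.
\medskip

{\em Step 3. Good cells have few contacts.} Fix $\kappa\in(0,1)$. By (\ref{dens}), the set where $\Theta^{d+1+\kappa}\ge1$ has dimension at most $d+1+\kappa$. Since $\kappa$ is arbitrary, it suffices to show that
\[
\Gamma_0=\{z\in\Gamma\cap\mathcal R:\Theta^{d+1+\kappa}(z)<1\}
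\]
has dimension zero. At $z\in\Gamma_0$, Lemma \ref{lm:growth} with $\alpha=1$ and $\ell=\ell_z$ gives $u-h=o(\rho)$ on $B_\rho(z)$. Let $\sigma_0\in(0,1)$ be a small constant. Then $\Gamma_0$ is a countable union of sets $S$, relatively compact in $U$, such that in the original coordinates
\[
\omega(z,\rho)\le\sigma_0,\qquad\sup_{B_\rho(z)}(u-h)\le\sigma_0|\nabla h(z)|\rho,\qquad\mu(B_\rho(z))\le\rho^{d+1+\kappa}
\]
for all $z\in S$ and all $\rho$ below a common threshold.

Let $Q$ meet $S$, with $n$ large. Put $\varrho=|\nabla h(z_Q)|r$, let $e$ be the direction of $\nabla h(z_Q)$, and rescale with parameters $(z_Q,r,h(z_Q),\varrho)$. Then $G=0$, and $W$ and $[H]_1$ are bounded on $B_6$ by a constant depending only on $d$. The quantities $\nu(B_6)$, $b_r$, $F_r$ and $H-e\cdot x$ are $O(r^\kappa)$, uniformly in $Q$. Lemma \ref{lm:approx} with $\tilde a=a_r$ gives a solution $V$ with $W-V=O(r^{\kappa\gamma})$. Put $v=MV(\delta_{1/M}\cdot)$. In the coordinates of Step 1 we have $L_av=0$ and $|v|\le C_1M$. Since $Mr^{\kappa\gamma}=o(\eta)$,
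\begin{equation}\label{close}
\Big|v-e\cdot x-\frac M\varrho(u-h)\Big|\le\eta\quad\mbox{on }B_{3M}.
\end{equation}

Let $R$ be a child containing a point $z\in S$. The first condition in (\ref{bad}) follows from (\ref{close}). Since $B_{2A}(z_R)\subset B_{3A}(z)$, we have $\omega(z_R,A)+\omega(z_R,2A)\le C\sigma_0$ and $|v-e\cdot x|\le C\sigma_0+\eta$ on $B_{2A}(z_R)$. Apply (F2) to the equation
\[
L_a(v-e\cdot x)=-\tfrac12\dv((a-\bar a)e),
\]
where $\bar a$ is the spatial mean over $B_{2A}(z_R)$. This gives $\|\nabla v-e\|_{L^2(B_A(z_R))}\le C(\sigma_0+\eta)$. So for small $\sigma_0$ every child meeting $S$ satisfies (\ref{bad}).

As $Q$ is good, at most $CND^{d+2}\le n^C$ of its children meet $S$. Hence $S$ is covered by $O(n^{Cn})$ cells of diameter $2^{-n^2}$, and $\dim S=0$.
\end{proof}

We do not know the dimension of the null set $\Gamma\setminus\mathcal R$ for a general measurable $a^0$. The condition $\nabla h\ne0$ cannot be dropped. For any coefficient, $u=h=0$ and $f=-1$ give a solution in which $\mu$ is the Lebesgue measure. For a general smooth obstacle the theorems apply in the open set $\{\nabla h\ne0\}$.

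It remains to pass to the RBSDE. The realization of the perturbation is now fixed, and the only randomness is that of the diffusion. Let $(u,\mu)$ be a solution in $(0,T)\times\R^d$ for which (\ref{mart}) and (\ref{revuz}) hold for every starting point, as in \cite{K1}. Let $U\subset(0,T)\times\R^d$ be open and let $\Gamma$ be the contact set in $U$. Consider the condition
\begin{equation}\label{exact}
\dim\Gamma\le d+\alpha,\qquad\Theta^{d+\alpha}<\infty\ \mbox{ on }\Gamma .
\end{equation}
We have proved it in the setting of Theorem \ref{th:obst}, in that of Theorem \ref{th:holder} with $\alpha=1+\beta$, and in that of Theorem \ref{th:meas} with $\alpha=1$ when $a^0$ is continuous.

\begin{theorem}\label{th:K}
Let $(s,x)\in[0,T)\times\R^d$ and put $\mathcal T=\{t\in(s,T):(t,X_t)\in\Gamma\}$.
\begin{enumerate}
\item[\rm(i)] In the setting of each of Theorems \ref{th:obst}, \ref{th:holder} and \ref{th:meas}, $P_{s,x}$-a.s. the set $\mathcal T$ has Lebesgue measure zero and the measure $\mathbf 1_U(t,X_t)\,dK_t$ is singular.
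\item[\rm(ii)] If (\ref{exact}) holds, then $P_{s,x}$-a.s. $\dim_e\mathcal T\le\alpha/2$, and $dK$ charges no subset of $\mathcal T$ of dimension less than $\alpha/2$. Hence $\dim_e\mathcal T=\alpha/2$ on the event $\{\int_s^T\mathbf 1_U(t,X_t)\,dK_t>0\}$. This event has positive probability if $\mu(U\cap\{t>s\})>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Fubini's theorem, because $\Gamma$ is a null set and $X_t$ has a density. In part (ii) we use Aronson's two-sided Gaussian bounds for $p$ \cite{A}. The last assertion follows from the lower bound and (\ref{revuz}).
\medskip

{\em Step 1. Upper bound.} Fix $s'>s$ and $\kappa\in(0,1)$. For each $n$, cover $\Gamma\cap\{t\ge s'\}$ by balls $B_{r_i}(t_i,x_i)$ centred in this set, with $\sum_ir_i^{d+\alpha+\kappa}\le2^{-n}$. By Kolmogorov's criterion, almost every path is H\"older continuous of every order less than $1/2$. For large $n$ such a path can visit the $i$-th ball only if $|X_{t_i}-x_i|\le r_i^{1-\kappa}$. This event has probability at most $Cr_i^{d(1-\kappa)}$, so
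\[
E_{s,x}\sum_ir_i^{\alpha+(d+1)\kappa}\,\mathbf 1_{\{|X_{t_i}-x_i|\le r_i^{1-\kappa}\}}\le C2^{-n}.
\]
These sums tend to zero almost surely. The $i$-th ball projects onto a time interval of length $2r_i^2$. Hence $\dim_e(\mathcal T\cap[s',T))\le(\alpha+(d+1)\kappa)/2$. Let $\kappa\downarrow0$ and $s'\downarrow s$.
\medskip

{\em Step 2. Lower bound.} Let $\Gamma_k$ be the set of $z\in\Gamma$ such that $\|z\|\le k$, $\dist(z,U^c)\ge2/k$ and $\mu(B_r(z))\le kr^{d+\alpha}$ for all $r\le1/k$. These sets are compact, and by (\ref{exact}) their union is $\Gamma$. Fix $k$. Then $\mu(\Gamma_k\cap B_r(z))\le Cr^{d+\alpha}$ for all $z$ and $r$. Put $K'_t=\int_s^t\mathbf 1_{\Gamma_k}(\theta,X_\theta)\,dK_\theta$, and let $(\mathcal G_t)$ be the filtration of $X$.

By (\ref{mart}) and the Markov property, for $s\le t<t'<T$ the conditional expectation $E_{s,x}(K_{t'}-K_t\,|\,\mathcal G_t)$ is a function of $X_t$ which does not depend on $(s,x)$. Approximation by Riemann sums shows that (\ref{revuz}) holds conditionally on $\mathcal G_t$, with $(t,X_t)$ in place of $(s,x)$, for continuous $\zeta$ of compact support in $(0,T)\times\R^d$. A monotone passage to the limit gives
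\[
E_{s,x}(K'_{t'}-K'_t\,|\,\mathcal G_t)=\int_t^{t'}\!\!\int_{\R^d}\mathbf 1_{\Gamma_k}(\theta,y)\,p(t,X_t,\theta,y)\,d\mu(\theta,y).
\]
By the Gaussian upper bound, the strip $r^2/4<\theta-t\le r^2$ contributes at most $Cr^{-d}r^{d+\alpha}$. Summing over $r=2^{-j}(t'-t)^{1/2}$, $j\ge0$, we bound the right-hand side by $C(t'-t)^{\alpha/2}$.

The energy inequalities for an increasing process with bounded potential \cite[Chapter VI]{DM} now give
\[
E_{s,x}(K'_{t'}-K'_t)^n\le n!\,C^n(t'-t)^{n\alpha/2},\qquad n\ge1 .
\]
By Kolmogorov's criterion, $K'$ is H\"older continuous of every order less than $\alpha/2$. So $dK'$ charges no set of dimension less than $\alpha/2$. Letting $k\to\infty$ completes the proof.
\end{proof}

\end{document}
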